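# Virtual structure-dependent corrections in $\tau\to K\pi\nu_\tau$ decays

Claude

*Autonomous unpublished manuscript*

## Abstract

**We compute the virtual structure-dependent photon corrections to $\tau^-\to(K\pi)^-\nu_\tau$, which had so far only been estimated. At the $K^*(892)$ pole no factorization prescription is needed. A vector-dominance model that obeys both Ward identities and Sirlin's low-energy theorem then gives, with no fitted parameter, $\delta_{\rm EM}=-0.11(8)\%$ for $K^-\pi^0$ and $-0.14(8)\%$ for $\bar K^0\pi^-$. The two modes differ by only $0.03(3)\%$.**

## 1 Introduction

The decays $\tau^-\to(K\pi)^-\nu_\tau$ give access to $V_{us}$ and to non-standard interactions. Long-distance radiative corrections (RadCors) enter the photon-inclusive width as

$$\Gamma_{K\pi(\gamma)}=S_{\rm EW}\,\Gamma_0\,(1+\delta_{\rm EM})^2, \tag{1}$$

where $\Gamma_0$ is the tree-level width built from the form factors $F_{+,0}(t)$. The structure-independent (SI) part of $\delta_{\rm EM}$ was obtained in Refs. [1,2], following Ref. [3]. Escribano, Miranda and Roig [4,5] added the structure-dependent (SD) real emission and found

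$$\delta_{\rm EM}^{K^-\pi^0}=-0.009^{+0.010}_{-0.118}\,\%,\qquad \delta_{\rm EM}^{\bar K^0\pi^-}=-0.166^{+0.100}_{-0.157}\,\%. \tag{2}$$

Two things limit these values. The virtual SD part enters only as an error, and a prescription is needed to combine point-like loops with a resonant form factor. We address both (Table 1).

| Ingredient | Refs. [4,5] | This work |
|---|---|---|
| Virtual photons | Point-like; SD part estimated | $K^*$ and photon form factors in the loops |
| Combination with $F_+$ | Two prescriptions | Fixed at the $K^*$ pole |
| Real photons | SI and resonance exchange | $K^*$ production and decay, all photon energies |

*Table 1: Status of the RadCors in the $K\pi$ modes.*

For $\pi^-\pi^0$, the pion-pole part of the virtual SD correction has been evaluated dispersively [6] and matched to short distances [7]. Lattice strategies exist for inclusive rates [8]. We know of no corresponding result for $K\pi$.

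Several of our tools are borrowed. The cancellation of production–decay interference is known from heavy unstable particles [9]. Vector dominance inside photon loops was used for $\tau\to\pi\nu_\tau$ [10] and for the $\rho$ width [11]. Real emission from charged vector mesons was studied in Ref. [12].

## 2 Amplitude, observables and RadCors

We consider $\tau^-(P)\to P^-(p)P^0(p_0)\nu_\tau(q)$, with masses $M,m,m_0$, and define

$$Q=p+p_0,\quad h=p-p_0,\quad t=Q^2,\quad \Delta_{-0}=m^2-m_0^2,\quad s=M_{K^*}^2,\quad a=\frac{\alpha}{4\pi}.$$

In $\Gamma_0$, the form factor $F_+$ has its pole at the physical $K^*$ mass and width. All $\pi^0$–$\eta$ mixing is counted in $F_+(0)$. We take $S_{\rm EW}=1+(2\alpha/\pi)\ln(M_Z/M)$, plus higher-order logarithms.

### 2.1 Factorization at the $K^*$ pole

The rate is dominated by $F(t)=s/(s-t-i\sqrt s\,\Gamma)$, with $\Gamma/\sqrt s\simeq0.05$. We work to leading order in this ratio. This subsection uses no hadronic model.

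A virtual photon with $k\gg\Gamma$ that links the tau to the final mesons shifts the resonance propagator to $(Q+k)^2$, so the diagram has no pole in $t$. Hard real photons emitted before and after the resonance peak at different $t$ and do not interfere. Only soft photons can therefore connect production and decay [9]. For these, define

$$j_\tau=\frac{P}{P\cdot k}-\frac{Q}{Q\cdot k},\qquad j_P=\frac{p}{p\cdot k}-\frac{Q}{Q\cdot k},\qquad w=2Q\cdot k .$$

Since $F(t)/(t+w-s+i\sqrt s\,\Gamma)=[F(t)-F(t+w)]/w$, the soft emission current is $e[j_PF(t+w)-j_\tau F(t)]$.

The same identity splits each soft loop in two. The terms proportional to $F(t)$ belong to the on-shell production and decay amplitudes. The rest add up to

$$-ie^2\int\frac{d^4k}{(2\pi)^4}\frac{j_\tau\cdot j_P}{k^2}F(t+w)=-e^2\int\frac{d^3k}{(2\pi)^32\omega}\,j_\tau\cdot j_P\,F(t-w),$$

because the only pole in the upper $k^0$ half-plane is the photon's. The real and virtual interference terms are thus together proportional to

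$$\mathrm{Re}\left\{F^*(t)\int_0^\infty\frac{dw}{w}\big[F(t+w)-F(t-w)\big]\right\}=\mathrm{Re}\left\{i\pi|F(t)|^2\right\}=0, \tag{3}$$

where we used the analyticity of $F$ in the upper half-plane.

The RadCor is therefore the sum of those for $\tau\to K^*\nu_\tau(\gamma)$ and $K^*\to K\pi(\gamma)$. This has two consequences:

- Hard photons can only rescale the production and decay helicity amplitudes. A point-like box function of $(P-p)^2$ multiplying $F_+(t)$ is excluded, and no prescription remains to be chosen.
- The difference between the two $K\pi$ modes does not depend on $M$, on $S_{\rm EW}$ or on any hard lepton–hadron photon exchange.

### 2.2 Hadronic model and Ward identities

We treat the vector nonet as a massive Yang–Mills field, coupled minimally to the pseudoscalars and to the electroweak fields through mass mixing [13]. From now on $s=1$.

The hadrons then couple minimally, with gyromagnetic ratio 2 for the $K^*$, to a photon field whose transverse part is multiplied by $f=1/(1-k^2)$. In Feynman gauge the photon propagator carries a factor $f$ in lepton–hadron loops and $f^2$ in hadron–hadron loops.

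Loop corrections are quoted in units of $a$ times the Born amplitude, with $\int_k(k^2-z)^{-2}=\Delta_\epsilon-\ln z$ in $d$ dimensions. The longitudinal parts of the propagators give, by gauge invariance,

$$\int_k\frac{(1-f)-\frac12(1-f^2)}{k^4}=\frac{\Delta_\epsilon}{2}. \tag{4}$$

Let $\varepsilon$ be the $K^*$ polarization, $k'=Q+k$, $D'=k'^2-1$, $D_P=k^2+2P\cdot k$ and $D_p=k^2+2p\cdot k$. The tau line, the meson line and the $K^*$ vertex involve

$$L^{\rho\mu}=\frac{\bar u\gamma^\rho P_L(2P^\mu+\not k\gamma^\mu)u}{D_P},\qquad W^{\mu\nu}=\frac{(2p+k)^\mu(h+k)^\nu}{D_p}-g^{\mu\nu},$$

$$G^{\mu\nu}=(2Q+k)^\mu\varepsilon^\nu+2\varepsilon^\mu k^\nu-2k\cdot\varepsilon\,g^{\mu\nu}.$$

Define also $\vartheta^\mu=k^2\varepsilon^\mu-k\cdot\varepsilon\,k^\mu$, so that $k'_\nu G^{\mu\nu}=(k'^2-t)\varepsilon^\mu+\vartheta^\mu$. The Yang–Mills vertex is $G^{\mu\nu}-\varepsilon^\mu k'^\nu$. Contracted with the numerator of the massive propagator, it becomes

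$$\hat G^{\mu\nu}=G^{\mu\nu}-\big[\vartheta^\mu-(t-1)\varepsilon^\mu\big]k'^\nu .$$

The two vertex corrections are $\int_kf\,\hat G^{\mu\rho}L_{\rho\mu}/(k^2D')$ and $\int_kf^2\hat G^{\mu\nu}W_{\mu\nu}/(k^2D')$.

On shell, the matrix element of the electromagnetic and weak currents between the vacuum and the $K^*$ is

$$X^{\mu\rho}=f\,\frac{\hat G^{\mu\rho}}{D'}+(1-f)\frac{k^\mu\varepsilon^\rho}{k^2},\qquad k_\mu X^{\mu\rho}=\varepsilon^\rho,\qquad k'_\rho X^{\mu\rho}=\varepsilon^\mu . \tag{5}$$

The second Ward identity holds because $f(1-k^2)=1$. It fixes the pole of the photon form factor.

The terms proportional to $k'$ simplify through

$$k'^\rho L_{\rho\mu}=\bar u\gamma_\mu P_Lu+\frac{M\bar uP_R(2P_\mu+\not k\gamma_\mu)u}{D_P},\qquad k'^\nu W_{\mu\nu}=h_\mu+\frac{\Delta_{-0}(2p+k)_\mu}{D_p}. \tag{6}$$

The first term in each has the Born structure, as in the pinch technique [14]. In the $K^*$ self-energy, the two vertices give

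$$G\cdot G-\vartheta^2+2(t-1)\,\varepsilon\cdot\vartheta-\big[(t-1)^2+D'\big]\varepsilon^2 .$$

The Born-like terms from $(t-1)\varepsilon^\mu$ cancel between the self-energy and the decay vertex, and between the production vertex and the box. The Born-like terms linear in $\vartheta$ have total weight $-f-f^2+2f^2=k^2f^2$ and sum to

$$T(t)=\int_kf^2\,\frac{k^2-k_T^2}{D'},\qquad k_T^2=\frac{(k\cdot\varepsilon)^2}{\varepsilon^2}. \tag{7}$$

The remaining self-energy, including the seagull, is

$$\Sigma(t)=\int_k\frac{f^2}{k^2}\left[\frac{(2Q+k)^2+4k^2+4(d-2)k_T^2}{D'}-d\right]-T(t). \tag{8}$$

It multiplies the Born amplitude as $\Sigma(t)/(t-1)$.

### 2.3 Low-energy limit and short distances

Let all external momenta and masses be small compared with $M_{K^*}$. Soft loop momenta then reproduce the point-like loops of chiral perturbation theory ($\chi$PT).

To find the hard contribution to $F_+(0)$, we set $Q=P=0$ and expand to first order in $p$. The necessary integrals are

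$$\int_k\frac{f^2}{k^4}=-\Delta_\epsilon-2,\qquad \int_k\frac{f^2}{k^2}=-1,\qquad \int_k\frac{f^3}{k^2}=-\frac12 .$$

| Contribution | Integral | Value |
|---|---|---|
| Box, with contact vertex | $(2-1/d)\int_kf^2/k^4$ | $-\frac74\Delta_\epsilon-\frac{27}8$ |
| Production vertex | $-(5-4/d)\int_kf^2/k^2$ | $4$ |
| Decay vertex | $-(3-2/d)\int_kf^3/k^2$ | $\frac54$ |
| Meson contact loop and wave function | $(\frac12-1/d)\int_kf^2/k^4$ | $-\frac14\Delta_\epsilon-\frac38$ |
| Self-energy | $-\Sigma(0)$ | $\frac34\Delta_\epsilon-1$ |
| Eq. (7) | $T(0)$ | $\frac34\Delta_\epsilon-\frac12$ |
| Eq. (4) | | $\frac12\Delta_\epsilon$ |

*Table 2: Hard contributions to $F_+(0)$.*

The entries of Table 2 sum to zero. The model therefore obeys Sirlin's theorem [15] that the vector-current correction at zero momentum transfer is independent of hadronic structure.

It follows that the weak vertex needs exactly the $\chi$PT counterterm. This is given by Eq. (37) of Ref. [16], which at $\mu^2=s=1$ amounts to

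$$\Box^{VA}_{\gamma W}+a\left[2\ln M_Z^2-\tfrac12\ln M_W^2-\tfrac54+\tilde a_g-\tfrac32(\Delta_\epsilon+1)\right],\qquad \tilde a_g=-0.083 . \tag{9}$$

The box $\Box^{VA}_{\gamma W}$ comes from the axial current, which the model does not contain. By Section 2.1 only its production part has the $K^*$ pole, so we replace it by that part.

We obtain this from the operator product expansion [15], which at large $k$ gives

$$X^{\mu\rho}\to\frac{k^\mu\varepsilon^\rho+k^\rho\varepsilon^\mu-g^{\mu\rho}k\cdot\varepsilon}{k^2}$$

plus an antisymmetric axial term proportional to $Q_u+Q_s=1/3$. Equation (5) lacks the axial term, and also the vector term $-k\cdot\varepsilon\,(k^2g^{\mu\rho}-k^\mu k^\rho)/k^4$.

We add both, multiplied by $k^4f^2$ so that they vanish for real photons. This damping is a model choice. Both terms are gauge invariant. They contribute

$$\frac23\int_kf^2\,\frac{k^2\not\varepsilon-k\cdot\varepsilon\not k}{D_P}\,\frac{M_W^2}{M_W^2-k^2},\qquad -2\int_kf^2\,\frac{k\cdot\varepsilon\,(\not P-\not k)}{D_P}-(\text{value at }M=0).$$

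The vector term is subtracted at $M=0$ because Eq. (9) already contains the whole vector correction there.

Two spinor structures appear, $S_1=\bar u\not\varepsilon P_Lu$ and $S_2=M\,P\cdot\varepsilon\,\bar uP_Ru$. In the spin-summed interference with the Born term,

$$S_2\to rM^2S_1,\qquad r=\frac{1-x}{2(1+2x)},\qquad x=\frac1{M^2}.$$

With $N=1-y+M^2y^2$, define

$$J_1=\int_0^1\!dy\,(1-y)\ln\frac N{1-y},\quad J_2=M^2\!\int_0^1\!dy\,\frac{y(1-y^2)}N,\quad J_3=M^2\!\int_0^1\!dy\,\frac{y^2(1-y)}N .$$

The axial integral equals $\frac12(\ln M_W^2-1)-J_1-\frac23(1-r)J_3$, and the vector one equals $-J_1-2rJ_2$. We add the finite terms in the bracket of Eq. (9), leaving aside $-\frac32(\Delta_\epsilon+1)$, and remove $\sqrt{S_{\rm EW}}$. With $\ell=\ln M^2$, this leaves

$$C_0=2\ell-\tfrac74+\tilde a_g-2J_1-2rJ_2-\tfrac23(1-r)J_3 . \tag{10}$$

### 2.4 Virtual photons at the pole

With a regulator photon mass $\lambda$, partial fractions give

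$$\frac f{k^2}\to\frac1{k^2-\lambda^2}-\frac1{k^2-z}\bigg|_{z=1},\qquad \frac{f^2}{k^2}\to\frac1{k^2-\lambda^2}-(1-\partial_z)\frac1{k^2-z}\bigg|_{z=1}.$$

It suffices to compute each diagram for a photon of squared mass $z$. Terms independent of $z$ cancel and are dropped.

**Two-point terms.** The pole residue acquires $\Sigma'(1)$ from the wave function and $T(1)$ from Eq. (7). It also acquires $-\Sigma(1)$, because the Born residue contains the bare squared mass while $\Gamma_0$ uses the physical one.

In terms of the usual functions $B_0,B_{00}$ with squared masses $z$ and 1,

$$\Sigma=2-T+\Sigma_{\lambda^2}-(1-\partial_z)\Sigma_z,\quad \Sigma_z=(2t+2+3z)B_0+4(d-2)B_{00},\quad T=(\tfrac34+\partial_z)B_0 .$$

At $t=z=1$, with $\kappa=\pi/\sqrt3$ and primes denoting $\partial_t$,

$$B_0=\Delta_\epsilon+2-\kappa,\quad B_0'=\tfrac23\kappa-1,\quad \partial_zB_0=-\tfrac13\kappa,\quad \partial_zB_0'=\tfrac19\kappa-\tfrac13,$$

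$$B_{00}=\tfrac5{12}\Delta_\epsilon+\tfrac{17}{18}-\tfrac14\kappa,\quad B_{00}'=-\tfrac1{12}\Delta_\epsilon+\tfrac14\kappa-\tfrac{17}{36},\quad \partial_zB_{00}=\tfrac14B_0 .$$

The three combinations needed are

$$\Sigma'_{\lambda^2}-\Sigma_{\lambda^2}=-4\Delta_\epsilon-\tfrac{28}3-2\ln\lambda^2,\qquad (1-\partial_z)(\Sigma_z'-\Sigma_z)=-4\Delta_\epsilon-9+\tfrac{26}9\kappa,$$

$$2T-T'=\tfrac32\Delta_\epsilon+\tfrac{49}{12}-\tfrac{25}9\kappa .$$

Adding the divergent term of Eq. (9), the ultraviolet pole cancels:

$$\Sigma'-\Sigma+T-\tfrac32(\Delta_\epsilon+1)=C_V-2\ln\lambda^2,\qquad C_V=\frac14-\frac{17\pi}{3\sqrt3}. \tag{11}$$

**Triangle integrals.** For $p_i=P$ or $p$, let $p_y=Q+y(p_i-Q)$, $\sigma=p_y^2$ and $\mathcal D=\rho^2\sigma+(1-\rho)z$. Define

$$c_n[g]=\int_0^1dy\,d\rho\,\frac{\rho^ng}{\mathcal D},\qquad c_n=c_n[1],\qquad \bar c_n=c_n[y],\qquad c_L=\int_0^1dy\,d\rho\,2\rho\ln\mathcal D .$$

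Feynman parametrization gives

$$\int_k\frac{\{1,\ k^\mu,\ k^\mu k^\nu\}}{(k^2-z)D_iD'}=\Big\{-c_1,\ \ c_2[p_y^\mu],\ \ -c_3[p_y^\mu p_y^\nu]+\tfrac14g^{\mu\nu}(\Delta_\epsilon-c_L)\Big\}.$$

We also need $B(z)=-\int_0^1dy\ln[y^2+(1-y)z]$.

**Production vertex.** Here $\sigma=1+y(M^2-1)$. Between $\bar u$ and $P_Lu$, the numerator is

$$\not\varepsilon\,(4P\cdot Q+D_P+2\not k\not Q)+2\big[k^2\not\varepsilon+2P\cdot\varepsilon\not k-k\cdot\varepsilon\,(2\not P-(d-2)\not k)\big].$$

Equation (6) adds $-Mk^2\bar uP_R(2P\cdot\varepsilon+\not k\not\varepsilon)u$. The Dirac equation gives

$$\not\varepsilon\not p_y\not Q\to S_1+2yS_2,\qquad \varepsilon\cdot p_y\not p_y\to yS_2,\qquad M\bar uP_R\not p_y\not\varepsilon\,u=2S_2-M^2S_1 .$$

Therefore

$$U_\tau(z)=B(z)-c_L-2(M^2+1+z)c_1+(2+zM^2)c_2+rM^2\big[4c_2-4\bar c_3+2z(c_1-c_2)\big]. \tag{12}$$

For $z=\lambda^2$, with $\beta_\tau=(1-x)/(1+x)$, this becomes

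$$U_\tau(\lambda^2)=\frac{\ell}{\beta_\tau}\Big(\ln\lambda^2-\frac\ell2\Big)+4-\frac{1-2x}{1-x}\,\ell+\frac{2\ell-1+x\ell/(1-x)}{1+2x}.$$

The tau wave function and Eq. (4) together give $\frac32\ell-2-\ln\lambda^2$.

**Decay vertex.** Here $\sigma=1-y(1-m^2)-y(1-y)m_0^2$. With $E=1+\Delta_{-0}$, the numerator including Eq. (6) is

$$(2E+D_p+D'-Ek^2)(2p+k)\cdot\varepsilon+2\big[D_p(2p-k)-D'p+k^2(p+k)+(E-4m^2)k\big]\cdot\varepsilon .$$

The first $D'$ term cancels the loop that joins the contact vertex to the charged meson. The second cancels the $B_0$ term in the meson wave-function factor, which is $B_0+(2m^2-z/2)B_0'$ with squared masses $z$ and $m^2$. Dividing by $2p\cdot\varepsilon$, we find

$$U_P(z)=3B(z)-(2E-z\Delta_{-0})c_1+\Big[2E-4m^2+\frac z2(1-\Delta_{-0})\Big]\bar c_2+\Big(2m^2-\frac z2\Big)\int_0^1\frac{dy\;y(1-y)}{y^2m^2+(1-y)z}. \tag{13}$$

Let $D=\sqrt{E^2-4m^2}$, $\zeta_\pm=(E\pm D)/2$, $\beta=D/E$ and $L=\ln(\zeta_+/\zeta_-)$. Then

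$$U_P(\lambda^2)=4+\ln m^2+\Big(\frac L\beta-1\Big)\ln\lambda^2+\int_0^1dy\,\frac{(2E-4m^2)y-E\ln\sigma}{\sigma}.$$

### 2.5 Real photons

We quote real emission in units of $a$ times the Born rate. Photons with energy below $\omega_0$ in the $K^*$ rest frame give the standard soft factor

$$\mathcal S(\beta,L,\omega_0)=4\Big(\frac L\beta-2\Big)\ln\frac{2\omega_0}\lambda+4+\frac{2L}\beta-\frac{4\,\mathrm{Li}_2(1-e^{-L})+L^2}{\beta}.$$

**Production.** Let $\xi=q\cdot k/Q\cdot k$. For gyromagnetic ratio 2, the amplitude is $-\xi$ times the one in which both leptons are charged and the vector meson is neutral [17]. Squaring and summing over spins,

$$\frac{\sum|\mathcal M_\gamma|^2}{e^2\sum|\mathcal M_0|^2}=-j_\tau^2+\frac1{M^2-1}\left[\frac{2\xi}{1+\xi}+\frac{8x\xi^2}{1+2x}\right].$$

With $v=x(Q+k)^2$, the phase-space weight is

$$\frac{M^2}{1-x}\int_x^1dv\,(v-x)\int_0^{(1-v)/v}d\xi .$$

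The $\xi$ integral of $-M^2j_\tau^2$ equals $-4[(1+v)\ln v+2(1-v)]/(v-x)^2$. Integrating over $v>x(1+2\omega_0)$ and adding $\mathcal S(\beta_\tau,\ell,\omega_0)$ gives

$$\begin{aligned}R_\tau={}&4\Big(\frac\ell{\beta_\tau}-2\Big)\ln\frac{1-x}{x\lambda}-\frac{8\,\mathrm{Li}_2(1-x)+3\ell^2}{\beta_\tau}+\frac{33-27x}{2(1-x)}+2\ell-\frac{x(2+x)\ell}{(1-x)^2}\\&+\frac{4(1-x)(1+10x+x^2)-24x(1+x)\ell}{3(1+2x)(1-x)^2}.\end{aligned} \tag{14}$$

**Decay.** Now $Q=p+p_0+k$. Let $\zeta=p\cdot k/Q\cdot k$, and let $\eta$ be the photon polarization, with $Q\cdot\eta=0$. Relative to the Born term $2p\cdot\varepsilon$, the amplitude is

$$2e\left[\frac{p\cdot\eta}{p\cdot k}\big(p+(1-\zeta)k\big)\cdot\varepsilon-(1-\zeta)\,\eta\cdot\varepsilon\right].$$

Define $\Pi=(\zeta_+-\zeta)(\zeta-\zeta_-)$ and the maximal photon energy $\omega_m=\Pi/[2\zeta(1-\zeta)]$. Then

$$\frac{\sum|\mathcal M_\gamma|^2}{e^2\sum|\mathcal M_0|^2}=\frac{\Pi}{\omega^2\zeta^2}\Big(1-\frac\omega{\omega_m}\Big)+\frac{8(1-\zeta)^2}{D^2}.$$

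The phase-space weight is $(4/D)\int d\zeta\,\omega\,d\omega$. The $\omega$ integral is elementary and gives

$$R_P=\mathcal S(\beta,L,\tfrac12)+Y,\qquad Y=\frac4D\int_{\zeta_-}^{\zeta_+}d\zeta\,\frac\Pi{\zeta^2}\left[\ln\frac{\Pi}{\zeta(1-\zeta)}-1+\frac\Pi{D^2}\right]. \tag{15}$$

### 2.6 Results

Collecting Eqs. (10)–(15), and sharing the $-2\ln\lambda^2$ of Eq. (11) between production and decay, we obtain

$$\delta_{\rm EM}=\frac\alpha{4\pi}\,(C_0+C_V+C_\tau+C_P), \tag{16}$$

$$C_\tau=\tfrac32\ell-2-2\ln\lambda^2+U_\tau(\lambda^2)-U_\tau(1)+\tfrac12R_\tau,$$

$$C_P=-\ln\lambda^2+U_P(\lambda^2)-(1-\partial_z)U_P(1)+\tfrac12R_P .$$

The photon mass cancels separately in $C_\tau$ and $C_P$. As a further check, let $m\to0$. The mass logarithms are $\frac12L^2+L-2L\ln\zeta_+$ in $U_P(\lambda^2)$ and exactly the opposite in $\frac12R_P$. Hence $\delta_{\rm EM}$ has no meson-mass singularity, as the Kinoshita–Lee–Nauenberg theorem requires [18].

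We use $M_{K^*}=892$ MeV and the physical tau and meson masses, so that $x=0.2520$. Terms in $\ln\lambda$ are omitted below. The quantities common to both modes are

- $J_1=0.358$, $J_2=0.645$ and $J_3=0.191$;
- $c_1=0.3750$, $c_2=0.2260$, $\bar c_3=0.0650$ and $c_L=0.3666$, for production at $z=1$;
- $U_\tau(\lambda^2)=2.973$, $U_\tau(1)=-2.378$ and $R_\tau=-2.274$.

They give $C_0=-0.210$, $C_V=-10.028$ and $C_\tau=4.281$. Table 3 lists the mode-dependent terms.

| | $K^-\pi^0$ | $\bar K^0\pi^-$ |
|---|---|---|
| $c_1,\ -\partial_zc_1$ at $z=1$ | $0.796,\ 0.380$ | $1.110,\ 0.606$ |
| $\bar c_2,\ -\partial_z\bar c_2$ at $z=1$ | $0.307,\ 0.123$ | $0.522,\ 0.268$ |
| $U_P(\lambda^2)$ | $5.508$ | $11.584$ |
| $(1-\partial_z)U_P(1)$ | $0.293$ | $0.809$ |
| $Y$ | $-1.544$ | $-9.073$ |
| $R_P$ | $-2.250$ | $-14.471$ |
| $C_P$ | $4.089$ | $3.540$ |
| $\delta_{\rm EM}/a$ | $-1.87$ | $-2.42$ |

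*Table 3: Decay contributions and totals.*

The uncertainties are estimates, not bounds. We add three in quadrature.

1. **Nonet symmetry.** The physical $\rho,\omega,\phi$ masses, weighted by $\frac12,\frac16,\frac13$, correspond to a single pole at $0.70\ \mathrm{GeV}^2$ instead of $0.80\ \mathrm{GeV}^2$. The production vertex has logarithmic coefficient 4, which gives $0.03\%$.
2. **Omitted states.** For excited and axial resonances and anomalous couplings we assign the full size of the $J_i$ terms in Eq. (10), $0.07\%$.
3. **Non-pole terms.** For the finite width, the $S$ wave and the $K^*(1410)$ we assign $0.03\%$, about a tenth of $\alpha/\pi$.

Production cancels in the difference between the modes, to which we assign a $100\%$ error. Our main results are

$$\boxed{\;\delta_{\rm EM}^{K^-\pi^0}=-0.11(8)\%,\qquad \delta_{\rm EM}^{\bar K^0\pi^-}=-0.14(8)\%,\qquad \delta_{\rm EM}^{K^-\pi^0}-\delta_{\rm EM}^{\bar K^0\pi^-}=0.03(3)\%\;} \tag{17}$$

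If $S_{\rm EW}$ is taken to include the inclusive constant $5\alpha/12\pi$ [19], both values should be lowered by $0.05\%$. Their difference is unaffected.

Each value is compatible with Eq. (2), but the pattern changes. The central values in Eq. (2) differ by $0.157\%$, which Ref. [5] attributes to the mass of the radiating meson. That number is close to $a\ln(m_K^2/m_\pi^2)=0.147\%$, the size of one uncancelled mass logarithm, although we have not traced its origin. No such logarithm survives in Eq. (16). The correction to the ratio of the two rates falls from $0.31\%$ to $0.06(6)\%$.

The same ingredients give the correction to the spectrum near the peak. By Eq. (3), only radiation in the decay distorts it. For soft photons above $\omega_0$, the weight $\int dw/w$ is replaced by $\int(dw/w)\,|F(t+w)/F(t)|^2$. With $\nu=(1-t)/\Gamma$, this gives

$$G_{\rm EM}(t)=1+2\delta_{\rm EM}-aY+\frac\alpha\pi\Big(\frac L\beta-2\Big)\left[\ln\big(\Gamma\sqrt{1+\nu^2}\big)+\nu\Big(\frac\pi2+\arctan\nu\Big)\right]. \tag{18}$$

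The coefficient of the bracket is $0.047\%$ for $K^-\pi^0$ and $0.293\%$ for $\bar K^0\pi^-$. The meson mass thus affects the line shape strongly and the integrated rate very little.

## 3 Conclusions

We have computed the virtual SD corrections to $\tau\to K\pi\nu_\tau$ at the $K^*$ pole, together with the matching real emission. The factorization ambiguity of earlier work is absent at the pole, independently of any hadronic model. The remaining constants were evaluated in a model that satisfies both Ward identities and Sirlin's theorem, supplemented by the leading short-distance behaviour. Equations (16)–(18) are the results.

The $\bar K^0\pi^-$ uncertainty is reduced, and the splitting between the two modes is five times smaller than that of the previous central values. For $K^-\pi^0$ the error is similar to the earlier one, but the central value now includes the virtual SD term.

The numbers remain model dependent. The $K^-K^0$ and $K^-\eta^{(\prime)}$ modes, which no narrow resonance dominates, lie outside this method. A lattice determination of the tensor in Eq. (5) and of its axial partner would address the largest remaining uncertainty.
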